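# The dynamic Newton–Puiseux theorem by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short constructive proof of the dynamic Newton–Puiseux theorem of Mannaa and Coquand, including its minimality statement. Gram–Schmidt orthogonalization for the trace form shows that a separable equation over $K[[X]]$ becomes equivalent, after adjoining a root of $X$, to a single equation with coefficients in $K$. Existence and minimality both follow at once. The only case distinctions are zero tests in $K$.

## 1. The theorem

Rings and algebras are commutative, and all arguments are constructive. Throughout, $K$ is a *discrete field* (every element is zero or invertible) of characteristic $0$. We assume neither an algebraic closure of $K$ nor a factorization algorithm over $K$. We write $A((X))=A[[X]][1/X]$. For $A=K$ this is the Heyting field of Laurent series used in [MC1].

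We recall three definitions from [MC1].

- A polynomial $f$ is *separable* if $f$ and $f'$ generate the unit ideal.
- A *triangular separable* $K$-algebra $R=K[a_1,\dots,a_l]$ is obtained by successively adjoining formal roots $a_k$ of nonconstant monic separable polynomials $p_k(a_1,\dots,a_{k-1},Z)$.
- A $K$-algebra $A$ *splits* $R$ if there are factorizations over $A$ of the form $p_1=\prod_i(Z-\alpha_i)$, then $p_2(\alpha_i,Z)=\prod_j(Z-\alpha_{ij})$ for each $i$, and so on through $p_l$.

**Theorem 1.** *Let $F\in K[[X]][Y]$ be monic of degree $n\ge1$ and separable over $K((X))$. There are a triangular separable $K$-algebra $R$, an integer $m\geq 1$ and series $\eta_1,\dots,\eta_n\in R[[X^{1/m}]]$ such that*

$$F=\prod_{i=1}^n(Y-\eta_i).$$

*Moreover, let $A$ be any $K$-algebra, and suppose that $F=\prod_i(Y-\xi_i)$ with $\xi_i\in A[[X^{1/s}]]$ for some $s\ge1$. Then:*

1. *(Minimality) $A$ splits $R$.*
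2. *(Universality) There is a unique $K$-homomorphism $R\to A$ which, applied to coefficients, sends each $\eta_i$ to $\xi_i$.*

The dynamic Newton–Puiseux theorem [MC1, Theorems 2.8 and 3.11] consists of the existence statement and of minimality for triangular separable $A$.

### Previous proofs

For algebraically closed $K$, the theorem goes back to Newton and Puiseux. The standard short proof is Abhyankar's [Ab]; see also Nowak [No]. One removes the second coefficient of $F$, rescales, splits off a factor by Hensel's lemma, and inducts on the degree. Edwards [Ed] gave a constructive treatment that assumes irreducibility is decidable.

Mannaa and Coquand [MC1] removed that assumption by running Abhyankar's proof under dynamic evaluation [DDD]. The coefficient algebra is extended at each stage, and it is decomposed as a product when a zero divisor appears. This requires von Neumann regular rings, gcds and squarefree parts over them, and Hensel lifting of factorizations. Minimality is then carried through the extensions and decompositions in eight further statements [MC1, 3.1–3.3 and 3.6–3.10].

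The existence statement can also be obtained from a sheaf model of the algebraic closure [MC2]. The algorithms of Duval [Du] and Poteaux–Weimann [PW] likewise use dynamic evaluation. We know of no earlier constructive proof of existence and minimality simpler than the one in [MC1].

### What is new

Our contribution is a proof in which $F$ and the field of constants stay fixed until the last step. It uses no dynamic evaluation, regular rings, squarefree parts, lifting of factorizations or recursion on factors. For a $K$-algebra $A$, put

$$\mathcal P_A=\bigcup_{m\ge1}A((X^{1/m})),\qquad \mathcal P=\mathcal P_K,\qquad \mathcal O=\bigcup_{m\ge1}K[[X^{1/m}]].$$

We prove the following normal form directly.

**Theorem 2.** *Let $F$ be as in Theorem 1. There are a monic separable $p\in K[Z]$ of degree $n$ and an isomorphism of $\mathcal P$-algebras*

$$\mathcal P[Y]/(F)\;\cong\;\mathcal P[Z]/(p),\qquad Y\mapsto h(Z),$$

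*where $h\in K[[X^{1/m}]][Z]$ for some $m\ge 1$.*

Theorem 1 follows by adjoining the roots $a_i$ of $p$ and setting $\eta_i=h(a_i)$. Universality, and minimality for arbitrary $A$, come at no extra cost.

Classically, Theorem 2 follows from Abhyankar's lemma and the structure of unramified extensions (see [DK] and [Se, Chapters III–IV]). We use neither. What we claim as new is the elementary constructive proof, whose main step is Lemma 4, and the resulting derivation of Theorem 1.

The individual tools are old. The use of the trace form to study integral elements goes back to Dedekind. The rescaling in Lemma 4 is Newton's, and the projection there generalizes the shift $y\mapsto y-\operatorname{Tr}(y)/n$ in Abhyankar's proof. Lemma 5 is the usual primitive element argument. The iteration in Section 4 is Newton's method as used by Chevalley for the Jordan decomposition.

## 2. Standard facts about polynomials

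We use the Cayley–Hamilton theorem, Newton's identities, the theorem on symmetric polynomials, and the fact that integral elements form a ring. We also use Gauss's lemma: over any ring, a product of primitive polynomials is primitive, where *primitive* means that the coefficients generate the unit ideal. Constructive proofs are in [LQ, Chapters II–III].

We recall three more textbook facts with their proofs. Let $f\in C[Z]$ be monic of degree $n$ over a ring $C$. A *root list* of $f$ in a $C$-algebra $A$ is a tuple $(\alpha_1,\dots,\alpha_n)\in A^n$ with $f=\prod_i(Z-\alpha_i)$.

**(a) The splitting algebra.** Put $f_1=f$. For $k=1,\dots,n$, adjoin a formal root $a_k$ of $f_k$ and put $f_{k+1}=f_k/(Z-a_k)$. The resulting *splitting algebra* $C[a_1,\dots,a_n]$ contains $C$ and is free of rank $n!$ over it, and $(a_i)$ is a root list of $f$. If $f$ is separable, so is each $f_k$, because $f,f'\in(f_k,f_k')$.

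Let $(\alpha_i)$ be a root list in $A$. Suppose $a_1,\dots,a_k$ have been sent to $\alpha_{i_1},\dots,\alpha_{i_k}$, with distinct indices. Cancelling monic factors in $f=(Z-a_1)\cdots(Z-a_k)f_{k+1}$ shows that

$$f_{k+1}\ \text{ is sent to }\prod_{i\notin\{i_1,\dots,i_k\}}(Z-\alpha_i).\tag{1}$$

So $a_{k+1}$ can be sent to any remaining $\alpha_i$. In particular, there is a unique $C$-homomorphism $C[a_1,\dots,a_n]\to A$ with $a_i\mapsto\alpha_i$ for all $i$.

**(b) Tschirnhaus transformations.** Let $g\in C[Z]$, and let $\chi$ be the characteristic polynomial of multiplication by $g$ on $C[Z]/(f)$. If $(\alpha_i)$ is a root list of $f$ in $A$, then $(g(\alpha_i))$ is a root list of $\chi$.

Indeed, the products $(Z-\alpha_1)\cdots(Z-\alpha_k)$ for $0\le k<n$ form a basis of $A[Z]/(f)$. In this basis, multiplication by $Z$ is triangular with diagonal $(\alpha_i)$.

**(c) Discriminants.** For any root list,

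$$\operatorname{disc}f=\prod_{i<j}(\alpha_i-\alpha_j)^2=\pm\prod_i f'(\alpha_i).$$

By (a) and (b), this is, up to sign, the determinant of multiplication by $f'$ on $C[Z]/(f)$. Thus $f$ is separable if and only if $\operatorname{disc}f$ is a unit.

## 3. An orthogonal basis of integral elements

A series in $\mathcal P$ has finitely many terms of negative exponent, so membership in $\mathcal O$ is decidable. An element of $\mathcal O$ is a unit exactly when its constant term is nonzero, which is also decidable. We never test whether a series is zero.

The ring $\mathcal O$ is integrally closed in $\mathcal P$. Indeed, if $x$ has lowest term $aX^{-q}$ with $a\neq0$ and $q>0$, then the term $a^dX^{-dq}$ of $x^d$ cannot cancel in a monic equation of degree $d$ over $\mathcal O$.

Let $L=\mathcal P[Y]/(F)$, and let $y$ be the class of $Y$. Let $B\subset L$ be the ring of elements integral over $\mathcal O$; it contains $y$. For $x\in L$, write $\chi_x$ and $\operatorname{Tr}(x)$ for the characteristic polynomial and trace of multiplication by $x$. Put

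$$\langle x,x'\rangle=\operatorname{Tr}(xx').$$

Let $\Omega=\mathcal P[y_1,\dots,y_n]$ be the splitting algebra of $F$ over $\mathcal P$, and let $\sigma_i:L\to\Omega$ be the $\mathcal P$-homomorphism with $y\mapsto y_i$. By (b) and Vandermonde's determinant,

$$\chi_x=\prod_i(Z-\sigma_i x),\qquad \operatorname{Tr}(x)=\sum_i\sigma_i x,\qquad \det\big(\langle x^i,x^j\rangle\big)_{0\le i,j<n}=\operatorname{disc}\chi_x.\tag{2}$$

Since $\chi_y=F$ is separable, the Gram matrix of $1,y,\dots,y^{n-1}$ is invertible over $\mathcal P$. So $L$ has a dual basis $v_0,\dots,v_{n-1}$, with $\langle v_i,y^j\rangle=\delta_{ij}$.

**Lemma 3.** *For $x\in L$, the following are equivalent:*

1. *$x\in B$;*
2. *$\operatorname{Tr}(x^k)\in\mathcal O$ for $1\le k\le n$;*
3. *$\chi_x\in\mathcal O[Z]$.*

*In particular, $\langle B,B\rangle\subset\mathcal O$, and membership in $B$ is decidable.*

*Proof.* If $x\in B$, then $\operatorname{Tr}(x^k)=\sum_i(\sigma_ix)^k$ is integral over $\mathcal O$ and lies in $\mathcal P$, so it lies in $\mathcal O$. The second condition implies the third by Newton's identities, since $\mathbb Q\subset\mathcal O$. The third implies the first by Cayley–Hamilton. ∎

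**Lemma 4 (Gram–Schmidt).** *There are pairwise orthogonal $e_1,\dots,e_n\in B$ such that each $\langle e_j,e_j\rangle$ is a unit of $\mathcal O$.*

*Proof.* Suppose $e_1,\dots,e_r$ have been found, with $0\le r<n$. The map

$$\pi(x)=x-\sum_{j=1}^r\frac{\langle x,e_j\rangle}{\langle e_j,e_j\rangle}\,e_j$$

projects $L$ onto their orthogonal complement $W$, and it maps $B$ into $B$.

*Find an element of $W$ outside $B$.* Each of the $r$ subtracted operators has trace $1$, so $\pi$ has trace $n-r$. Computing this trace in the basis $(v_i)$ gives

$$\sum_{i=0}^{n-1}\big\langle X^{-1}\pi(v_i),\,y^i\big\rangle=(n-r)X^{-1}\notin\mathcal O.$$

Since $y^i\in B$, the elements $X^{-1}\pi(v_i)\in W$ cannot all lie in $B$. Using the test of Lemma 3, choose one that does not, and call it $z$.

*Rescale it.* List the nonzero terms $aX^{-q}$ with $q>0$ in the series $\operatorname{Tr}(z^k)$, for $1\le k\le n$. The list is finite, and it is nonempty by Lemma 3. Let $\mu$ be the largest of the corresponding ratios $q/k$, and replace $z$ by $X^\mu z$. This multiplies $\operatorname{Tr}(z^k)$ by $X^{k\mu}$. All $n$ traces now lie in $\mathcal O$, so $z\in B\cap W$. For an index $k$ attaining the maximum, $\operatorname{Tr}(z^k)$ is a unit of $\mathcal O$.

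*Polarize.* For this $k$, put $w=\pi(z^{k-1})\in B\cap W$. Since $z\in W$,

$$\langle z,w\rangle=\langle z,z^{k-1}\rangle=\operatorname{Tr}(z^k)\in\mathcal O^\times.$$

In the identity

$$2\langle z,w\rangle=\langle z+w,z+w\rangle-\langle z,z\rangle-\langle w,w\rangle,$$

the three terms on the right lie in $\mathcal O$, so one of them has nonzero constant term. Take $e_{r+1}$ to be the corresponding element $z+w$, $z$ or $w$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** *There is $b\in B$ such that $\operatorname{disc}\chi_b$ is a unit of $\mathcal O$.*

*Proof.* Let $S\subset\Omega$ be the ring of elements integral over $\mathcal O$, so that $S\cap\mathcal P=\mathcal O$. The matrix $M=(\sigma_ie_j)$ has entries in $S$. It is invertible over $S$, because $M^{\mathsf T}M=(\langle e_i,e_j\rangle)$ is invertible by Lemma 4.

For $i\ne k$, the polynomial

$$d_{ik}(t)=\sum_{j=1}^n(M_{ij}-M_{kj})\,t^j\in S[t]$$

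is primitive, since $\sum_j(M_{ij}-M_{kj})(M^{-1})_{ji}=1$. By Gauss's lemma, $D=\prod_{i<k}d_{ik}^2$ is primitive over $S$. Its coefficients are symmetric polynomials in $y_1,\dots,y_n$ over $\mathcal P$, so they lie in $S\cap\mathcal P=\mathcal O$.

Let $\bar D\in K[t]$ be obtained by taking their constant terms. If $\bar D$ were zero, some $X^\varepsilon$ with $\varepsilon>0$ would divide every coefficient of $D$ in $\mathcal O$. Primitivity would then give $X^{-\varepsilon}\in S\cap\mathcal P=\mathcal O$, which is false.

As $K$ is discrete of characteristic $0$, a finite search now gives an integer $\tau$ with $\bar D(\tau)\ne0$. Put $b=\sum_j\tau^je_j$. By (2), $\operatorname{disc}\chi_b=D(\tau)\in\mathcal O^\times$. ∎

*Proof of Theorem 2.* Take $b$ as in Lemma 5. By (2), the Gram matrix of $1,b,\dots,b^{n-1}$ is invertible over $\mathcal O$. Its determinant is $(\det N)^2\operatorname{disc}F$, where $N$ expresses these elements in the basis $(y^j)$. So $N$ is invertible over $\mathcal P$, and $1,b,\dots,b^{n-1}$ is a basis of $L$. The coordinates of $y$ in this basis lie in $\mathcal O$, since they are obtained by applying the inverse Gram matrix to $(\langle y,b^i\rangle)_i\in\mathcal O^n$.

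Choose $T=X^{1/m}$ so that these coordinates and the coefficients of $\chi_b$ lie in $K[[T]]$. The ring $E=K[[T]][b]\subset L$ contains $y$. It is free over $K[[T]]$ on $1,b,\dots,b^{n-1}$, hence $T$-adically complete and separated.

Let $p\in K[Z]$ be $\chi_b$ modulo $T$. Then $p(b)\in TE$, because $\chi_b(b)=0$. Also $\operatorname{disc}p\ne0$, so $up'+vp=1$ for some $u,v\in K[Z]$. Define

$$c_0=b,\qquad c_{k+1}=c_k-u(c_k)\,p(c_k).$$

Taylor's formula gives

$$p(c_{k+1})\equiv p(c_k)\big(1-u(c_k)p'(c_k)\big)=v(c_k)\,p(c_k)^2\equiv0\pmod{p(c_k)^2E}.$$

Hence $p(c_k)\in T^{2^k}E$, and the $c_k$ converge to an element $c\in E$ with $p(c)=0$ and $c\equiv b\pmod{TE}$.

The matrix expressing $1,c,\dots,c^{n-1}$ in the basis $1,b,\dots,b^{n-1}$ is the identity modulo $T$, so it is invertible over $K[[T]]$. These powers of $c$ therefore form a basis of $L$ over $\mathcal P$ and a basis of $E$ over $K[[T]]$. The first fact shows that $Z\mapsto c$ defines an isomorphism $\mathcal P[Z]/(p)\to L$. The second gives $y=h(c)$ with $h\in K[[T]][Z]$. ∎

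## 5. Proof of Theorem 1

Keep $p$, $h$ and $c$ as above, and write $c=g(y)$ with $g\in\mathcal P[Y]$. Then

$$\chi_y=F,\qquad\chi_c=p,\qquad h(g(Y))\equiv Y \pmod F,\qquad g(h(Z))\equiv Z\pmod p.$$

Let $A$ be any $K$-algebra. Apply (b) to the two presentations of $L$. It shows that $h$ and $g$ induce mutually inverse bijections between the root lists of $p$ and those of $F$ in $\mathcal P_A$.

Every root $\alpha\in\mathcal P_A$ of $p$ lies in $A$. Indeed, differentiating $p(\alpha)=0$ gives $p'(\alpha)\,d\alpha/dX=0$. Since $p'(\alpha)$ is a unit, $d\alpha/dX=0$. Nonzero rationals are invertible in $A$, so $\alpha$ is constant. We thus have a bijection

$$\{\text{root lists of }p\text{ in }A\}\longrightarrow\{\text{root lists of }F\text{ in }\mathcal P_A\},\qquad(\alpha_i)\mapsto(h(\alpha_i)).\tag{3}$$

Let $R=K[a_1,\dots,a_n]$ be the splitting algebra of $p$ over $K$. It is triangular separable by (a). Put $\eta_i=h(a_i)\in R[[X^{1/m}]]$. By (3), $F=\prod_i(Y-\eta_i)$.

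Now suppose $F=\prod_i(Y-\xi_i)$ over $A[[X^{1/s}]]$. By (3), $\xi_i=h(\alpha_i)$ for a unique root list $(\alpha_i)$ of $p$ in $A$. Formula (1), taken over all sequences of distinct indices, says exactly that $A$ splits $R$.

Finally, by (3) again, a $K$-homomorphism $R\to A$ sends each $\eta_i$ to $\xi_i$ if and only if it sends each $a_i$ to $\alpha_i$. By (a), there is exactly one such homomorphism. ∎

## 6. Remarks

**Algebraically closed fields.** If $K$ is algebraically closed, then $p$ has a root list in $K$. So (3) gives the constructive Newton–Puiseux theorem over $K$ itself [MC1, Theorem 1.9].

**Independence of choices.** By minimality, $R$ splits itself, and any two algebras satisfying Theorem 1 split each other, as in [MC1, Corollary 3.12]. Different runs of the algorithm in [MC1] can produce non-isomorphic algebras. A separate result on algebras that split each other [MC1, Theorem 3.14] is used there to show that they are powers of a common algebra. We neither need nor reprove that result: by universality, any two outputs $(R,\eta_1,\dots,\eta_n)$ of our construction are uniquely isomorphic.

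**Size.** As in [MC1], minimality refers to splitting and not to dimension. Our $R$ has dimension $n!$, which can exceed the dimension obtained by dynamic evaluation, and we make no claim about running time. All the expansions are, however, encoded by the two polynomials $p$ and $h$, of degrees $n$ and less than $n$ in $Z$.
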